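# Boyd Indices of an Orlicz–Lorentz Space Built from Factorials

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Montgomery-Smith showed that for any $0<p<q<\infty$ there is a function $G$ with Matuszewska–Orlicz indices $p$ and $q$ such that the Orlicz–Lorentz space $L_{1,G}$ has Boyd indices $p/q$ and $q/p$, although both of its Zippin indices are $1$. We give a short, self-contained proof. The function $G$ is given by one formula, and one sequence of step functions determines both Boyd indices. The same formula also gives his example of a dilatory $G$ for which $L_{1,G}$ is not quasi-normed.

## 1 INTRODUCTION

The indices of Boyd (1969) measure how fast the norms of the dilation operators on a rearrangement invariant space grow. Those of Zippin (1971) do the same using only characteristic functions. The two kinds agree for Orlicz spaces and for Lorentz spaces, but Shimogaki (1970) showed that they can differ in general. A problem of Maligranda (1984, Problem 6.1) raised the question for Orlicz–Lorentz spaces. Montgomery-Smith (1994) settled it by proving Theorem 4.1 below. Estimates for Boyd indices in the wider setting of Calderón–Lozanovskii spaces were later given by Kamińska, Maligranda and Persson (2003).

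The only proof of the theorem known to us is the original one. We take from it the underlying idea: let $G$ alternate between the exponents $p$ and $q$, and test the dilations on step functions fitted to the corners of $G$. In that proof, $G$ is assembled from two families of periodic blocks, one for each Boyd index. The period and length of each block must satisfy an equation that gives a test function norm exactly one. The opposite estimates are deduced from the Boyd indices of Orlicz spaces by a comparison argument.

Here we simply let $G$ take the value $n!$ at its $n$th corner. This removes the blocks and the equations, since the size of a test function is now governed by the harmonic sum $\sum_{N<k\le 2N}1/(2k)$. By moving off the corners in either direction, we use the same test functions for both indices. We first prove an inequality for dilations by a change of variable, and then observe that our test functions give equality in it. No earlier result is needed.

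## 2 DEFINITIONS

Our conventions are those of Montgomery-Smith (1992, 1994). The measure space is $[0,\infty)$ with Lebesgue measure $\lambda$, and $f^*$ is the non-increasing rearrangement of $|f|$.

**DEFINITION.** A *$\varphi$-function* is an increasing homeomorphism $G$ of $[0,\infty)$ onto itself. We put $\tilde G(x)=1/G(1/x)$ for $x>0$, and $\tilde G(0)=0$. We call $G$ *dilatory* if there are $c_1,c_2>1$ with $G(c_1t)\ge c_2G(t)$ for all $t$.

The *Matuszewska–Orlicz indices* of $G$ are defined from the ratio $G(st)/(s^rG(t))$, where $s>1$ and $t>0$. The lower index $p_m(G)$ is the supremum of those $r$ for which this ratio is bounded away from zero. The upper index $q_m(G)$ is the infimum of those $r$ for which it is bounded above.

**DEFINITION.** The *Orlicz–Lorentz space* $L_{1,G}$ consists of the measurable $f$ for which
$$\|f\|=\inf\{\,c>0:\rho(f/c)\le1\,\}$$
is finite, where
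$$\rho(f)=\int_0^\infty G\bigl(f^*(\tilde G^{-1}(u))\bigr)\,du .$$

For step functions the integral is a finite sum. Suppose that $x_1>\dots>x_m>x_{m+1}=0$ and $0<y_1<\dots<y_m$. If $f$ equals $y_k$ on $[x_{k+1},x_k)$ and vanishes elsewhere, then
$$\rho(f)=\sum_k G(y_k)\bigl(\tilde G(x_k)-\tilde G(x_{k+1})\bigr).\tag{1}$$

**DEFINITION.** For $a>0$, let $d_af(x)=f(ax)$ and $\|d_a\|=\sup\{\|d_af\|:\|f\|\le1\}$. The *lower Boyd index* $p(L_{1,G})$ is the supremum of those $r>0$ for which $a^{1/r}\|d_a\|$ is bounded on $0<a<1$. The *upper Boyd index* $q(L_{1,G})$ is the infimum of those $r>0$ for which it is bounded on $a>1$. The *Zippin indices* are defined in the same way, with $f$ restricted to multiples of characteristic functions.

By (1), $\rho(\chi_E/c)=\tilde G(\lambda(E))/\tilde G(c)$, so $\|\chi_E\|=\lambda(E)$. Hence both Zippin indices of $L_{1,G}$ equal $1$, whatever $G$ is.

## 3 AN ESTIMATE FOR THE DILATION OPERATORS

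Fix $0<p<q<\infty$, and write $M(s)=\max\{s^p,s^q\}$. With each $a>0$ we associate the number
$$b=\begin{cases}a^{q/p}&\text{if }a\le1,\\ a^{p/q}&\text{if }a\ge1,\end{cases}\qquad\text{so that}\qquad M(b)\,M(1/a)=1.\tag{2}$$
The following is a form of the estimates in Theorem 3.1 of Montgomery-Smith (1994). We prove it directly.

**PROPOSITION 3.1.** *If $G$ is a $\varphi$-function with $G(st)\le M(s)G(t)$ for all $s,t>0$, then $\|d_a\|\le 1/b$.*

*Proof.* Put $A=M(1/a)$. The hypothesis gives $G(1/x)\le A\,G(a/x)$, that is, $\tilde G(x/a)\le A\tilde G(x)$. Taking $x=\tilde G^{-1}(u)$, we obtain $\tilde G^{-1}(u)\le a\tilde G^{-1}(Au)$. Since $(d_af)^*=d_af^*$ and $f^*$ is non-increasing,
$$\rho(b\,d_af)=A\int_0^\infty G\bigl(b\,f^*(a\tilde G^{-1}(Au))\bigr)\,du\le A\,M(b)\,\rho(f)=\rho(f).$$
Applying this to $f/c$ for each $c>0$ gives $\|b\,d_af\|\le\|f\|$. ∎

## 4 BOYD AND ZIPPIN INDICES NEED NOT AGREE

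We now prove the two theorems. The first is the main one.

**THEOREM 4.1** (Montgomery-Smith, 1994). *Let $0<p<q<\infty$. Then some $\varphi$-function $G$ satisfies*
$$p_m(G)=p,\qquad q_m(G)=q,\qquad p(L_{1,G})=p/q,\qquad q(L_{1,G})=q/p .$$

**THEOREM 4.2** (Montgomery-Smith, 1994). *For some dilatory $\varphi$-function $G$, the functional of $L_{1,G}$ satisfies no inequality of the form $\|f+g\|\le K(\|f\|+\|g\|)$. Thus $L_{1,G}$ is not a quasi-Banach space.*

Both come from one construction. Given positive exponents $r_1,r_2,\dots$, let
$$t_0=0,\qquad t_1=1,\qquad t_n=n^{1/r_n}\,t_{n-1}\quad(n\ge2).$$
In both applications $t_n\to\infty$. Define
$$G(t)=n!\,(t/t_n)^{r_n}\qquad(t_{n-1}\le t\le t_n,\ n\ge1).\tag{3}$$
The pieces agree at their endpoints, so $G$ is a $\varphi$-function with $G(t_n)=n!$ for $n\geq 1$.

For an integer $N\ge1$, let $f_N$ be the step function of the kind in (1) given by
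$$y_k=t_{2k-1},\qquad x_k=1/t_{2k}\qquad(N<k\le2N),\qquad x_{2N+1}=0 .$$

**LEMMA 4.3.** *We have $1/8\le\rho(f_N)\le1/2$. In particular, $\|f_N\|\le1$.*

*Proof.* Note that
$$G(y_k)\tilde G(x_k)=\frac{(2k-1)!}{(2k)!}=\frac1{2k}\qquad\text{and}\qquad 0\le\tilde G(x_{k+1})\le\tfrac12\tilde G(x_k).$$
So the $k$th term of (1) lies between $1/(4k)$ and $1/(2k)$, and hence between $1/(8N)$ and $1/(2N)$. There are $N$ terms. ∎

*Proof of Theorem 4.1:* Take $r_n=p$ for odd $n$, and $r_n=q$ for even $n$. Then $t_n/t_{n-1}\to\infty$. Thus the graph of $\log G(t)$ against $\log t$ is a broken line whose slopes are alternately $p$ and $q$, on intervals whose lengths tend to infinity. It follows that
$$s^pG(t)\le G(st)\le s^qG(t)\qquad(s\ge1,\ t>0),\tag{4}$$
and that each bound is attained for arbitrarily large $s$. Hence $p_m(G)=p$ and $q_m(G)=q$. Also, (4) says that $G(st)\le M(s)G(t)$ for all $s,t>0$, so Proposition 3.1 applies.

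Fix $a>0$, and let $b$ be as in (2). The slope changes from $p$ to $q$ at $t_{2k-1}$, and from $q$ back to $p$ at $t_{2k}$. If $N$ is large, then for every $k>N$ the points $bt_{2k-1}$ and $at_{2k}$ lie in pieces adjacent to $t_{2k-1}$ and $t_{2k}$ respectively. So
$$G(bt_{2k-1})=\max\{b^p,b^q\}\,G(t_{2k-1}),\qquad G(at_{2k})=\min\{a^p,a^q\}\,G(t_{2k}).$$
In other words,
$$G(by_k)=M(b)\,G(y_k),\qquad \tilde G(x_k/a)=M(1/a)\,\tilde G(x_k),$$
and the second identity holds trivially for $x_{2N+1}=0$.

Now $b\,d_af_N$ is the step function with $by_k$ and $x_k/a$ in place of $y_k$ and $x_k$. By (1), (2) and Lemma 4.3,
$$\rho(b\,d_af_N)=M(b)\,M(1/a)\,\rho(f_N)=\rho(f_N)\ge1/8 .$$
If $c<8^{-1/p}$, then (4) gives $\rho(b\,d_af_N/c)\ge c^{-p}/8>1$. Hence $\|b\,d_af_N\|\ge8^{-1/p}$, while $\|f_N\|\le1$. Together with Proposition 3.1, this shows that
$$8^{-1/p}\,b^{-1}\le\|d_a\|\le b^{-1}\qquad(a>0).\tag{5}$$
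Since $b^{-1}=a^{-q/p}$ for $a<1$, and $b^{-1}=a^{-p/q}$ for $a>1$, the Boyd indices are $p/q$ and $q/p$. ∎

*Proof of Theorem 4.2:* Take $r_n=1$ for odd $n$, and $r_n=\log_2n$ for even $n$. Then $t_{2k}=2t_{2k-1}$, and $t_{2k-1}=(2k-1)t_{2k-2}$ for $k\ge2$. Every $r_n$ is at least $1$, so $G(st)\ge sG(t)$ for $s\ge1$. In particular, $G$ is dilatory.

For $N<k\le2N$, the point $y_k/N$ lies in $[t_{2k-2},t_{2k-1}]$, where $G$ is linear, and $2x_k=1/t_{2k-1}$. Therefore
$$G(y_k/N)\,\tilde G(2x_k)=1/N\qquad\text{and}\qquad\tilde G(2x_{k+1})\le\tfrac12\tilde G(2x_k).$$
By (1), $\rho(N^{-1}d_{1/2}f_N)\ge1/2$. Since $G(st)\ge sG(t)$ for $s\ge1$, it follows that $\|d_{1/2}f_N\|\ge N/2$.

Let $g_N$ be a translate of $f_N$ whose support is disjoint from that of $f_N$. Then $f_N+g_N$ has the same distribution as $d_{1/2}f_N$. So $\|f_N+g_N\|\ge N/2$, although $\|f_N\|=\|g_N\|\le1$. ∎

## 5 ADDITIONAL COMMENTS

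The constant in (5) can be removed. Replacing $a$ by $a^m$ replaces $b$ by $b^m$, so $\|d_a\|^m\ge\|d_{a^m}\|\ge8^{-1/p}b^{-m}$. Taking $m$th roots and letting $m\to\infty$, we find that on the space constructed for Theorem 4.1,
$$\|d_a\|=\max\{a^{-q/p},a^{-p/q}\}\qquad\text{for every }a>0 .$$

Factorials are an old device for building irregular Orlicz functions; see Krasnosel'skiĭ and Rutickiĭ (1961, Chapter I). In (3) they meet two competing needs. The ratios $G(t_n)/G(t_{n-1})=n$ tend to infinity, which leaves room around the corners for any fixed dilation. Yet they grow slowly enough that the sum of their reciprocals diverges, which allows a test function of substantial norm to be built from arbitrarily late corners.
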